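\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\down}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}
\title{Displaying topological ends without stars and combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Carmesin's theorem, that the topological ends of every graph are displayed by a tree-decomposition, from a single maximality argument. The proof is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

Halin \cite{Halin} conjectured in 1964 that every connected graph has a spanning tree with exactly one rooted ray in each end. Counterexamples were found by Seymour and Thomas \cite{ST} and by Thomassen \cite{Thomassen}. Carmesin \cite{Carmesin} showed that the conjecture does hold for the topological ends, and that these ends can always be displayed by a tree-decomposition, which answered a question of Diestel \cite{Diestel92}.

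Pitz \cite{Pitz} replaced Carmesin's long proof by a short recursion. Its difficulty lies in one step: a set $U$ of vertices has to be enlarged to a connected \emph{envelope}, a set with no new ends in its closure whose deletion leaves only components with finite neighbourhood. In \cite{Pitz} this takes $\omega_1$ rounds of attaching stars and combs. The simplest construction we know of, in the revised version of Kurkofka and Pitz's paper \cite[Theorem~3.2]{KP}, takes one round. It adds the centres of all stars attached to $U$ and a maximal family of disjoint spines of combs attached to $U$. To rule out a component with infinite neighbourhood, one applies the star-comb lemma and, for either outcome, inductively builds a new star or comb attached to the original set $U$. One then makes the envelope connected and checks that its properties survive. Envelopes also underlie the generalisations of Carmesin's theorem by Koloschin, Krill and Pitz \cite{KKP} and by Albrechtsen, Pitz and Schaut \cite{APS}.

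This note gives a proof in which that analysis of stars and combs disappears. Call a connected set with finite neighbourhood a \emph{region}, and call a set \emph{thin} if it has finite intersection with every region avoiding $U$. The known envelopes turn out to be thin; see \cite[\S3]{KP} and \cite[Theorem~4.1]{APS}. Our idea is to use thinness as the rule of selection. We take a maximal family of disjoint connected thin sets, none of them inside a region avoiding $U$, and connect its union within a spanning tree. The neighbourhood of each remaining component is then seen directly to lie in a finite set. This argument (Theorem~\ref{thm:envelope}) has no case distinction, does not use the star-comb lemma or any other compactness principle, and mentions neither rays nor ends. Inserting it into Pitz's recursion, we obtain both the tree-decomposition and the spanning tree, with all the properties stated in \cite{Pitz}.

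\section{Background on regions and ends}

Our terminology is that of \cite{Book}. Apart from Zorn's lemma and the existence of spanning trees, we prove everything we use.

\subsection{Regions}
Let $G=(V,E)$ be a graph. A set $A\subseteq V$ is \emph{connected} if it is non-empty and induces a connected subgraph. Components are treated as vertex sets. We write $N(A)$ for the set of vertices outside $A$ that have a neighbour in $A$, and $N[A]:=A\cup N(A)$. A \emph{region} is a connected set $D$ for which $N(D)$ is finite. Note that a connected set which meets both $D$ and $V\setminus D$ must meet $N(D)$.

\subsection{Ends}
A \emph{ray} is a one-way infinite path. Two rays belong to the same \emph{end} if, for every finite $X\subseteq V$, they have tails in the same component of $G-X$. For an end $\eps$, this component is denoted by $C(X,\eps)$; it is a region. An end \emph{lives in} a region $D$ if one, and hence each, of its rays has a tail in $D$.

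\subsection{Topological ends}
A vertex $v$ \emph{dominates} $\eps$ if infinitely many paths, disjoint except for $v$, lead from $v$ to a ray in $\eps$. The ends that no vertex dominates are called \emph{topological}; see \cite{DK} for the origin of the name.

As is well known, $v$ fails to dominate $\eps$ if and only if $v\notin X\cup C(X,\eps)$ for some finite set $X$. Indeed, such an $X$ would meet all but finitely many of the paths above, which is impossible. Conversely, if $v$ does not dominate $\eps$, take a ray $R\in\eps$ avoiding $v$ and a maximal family of $v$--$R$ paths that are disjoint except for $v$. This family is finite, and its vertices other than $v$ form a suitable $X$.

\begin{lemma}\label{lem:deeper}
A topological end $\eps$ that lives in a region $C$ also lives in a region $D$ with $N[D]\subseteq C$.
\end{lemma}

\begin{proof}
For each $v\in N(C)$ choose a finite set $X_v$ with $v\notin X_v\cup C(X_v,\eps)$. Let $X$ be the union of $N(C)$ and these finitely many sets, and put $D:=C(X,\eps)$. Then $D\subseteq C$, so $N[D]\subseteq N[C]$. No $v\in N(C)$ lies in $N[D]$, because $N[D]\subseteq X_v\cup C(X_v,\eps)$.
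\end{proof}

\subsection{Tree-decompositions and spanning trees}
A \emph{rooted tree-decomposition} of $G$ consists of a rooted tree $T$ and \emph{parts} $V_t\subseteq V$ for $t\in T$, such that every vertex and every edge lies in some part, and the nodes whose parts contain any given vertex form a subtree. The \emph{separator} of an edge $st$ of $T$ is $V_s\cap V_t$. The separators are \emph{upwards disjoint} if distinct edges on a common path from the root have disjoint separators. If all separators are finite, the decomposition has \emph{finite adhesion}.

In that case, an end $\eps$ of $G$ directs each edge $e$ of $T$ towards the component of $T-e$ whose parts cover a tail of every ray in $\eps$. If all edges of a rooted ray of $T$ are directed away from the root, then $\eps$ \emph{lives in} the end of $T$ given by this ray. The decomposition \emph{displays} a set $\Psi$ of ends if every member of $\Psi$ lives in an end of $T$, and every end of $T$ is home to exactly one end of $G$, which belongs to $\Psi$.

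A rooted spanning tree of $G$ is \emph{end-faithful} for $\Psi$ if every end in $\Psi$ contains exactly one of its rooted rays.

\section{Envelopes for collections of regions}

In this section, $G$ is a connected graph and $\cD$ is an arbitrary collection of regions of $G$. A set of vertices is \emph{thin} if its intersection with each $D\in\cD$ is finite.

For a set $S$ of vertices of a rooted tree, let $\down{S}$ consist of the root and all vertices on the paths from the root to the elements of $S$. The following observation is essentially \cite[Lemma~3.1]{KP}; see also \cite[Lemma~2.13]{BK}.

\begin{lemma}\label{lem:down}
If $S$ is a thin set of vertices of a rooted tree $T\subseteq G$, then $\down{S}$ is thin.
\end{lemma}

\begin{proof}
Let $D\in\cD$, and let $v\in D$ lie on the path from the root to some $s\in S$. From $v$ onwards, this path stays in $D$ or meets $N(D)$. So $v$ lies on the path from the root to one of the finitely many vertices of $T$ in $(S\cap D)\cup N(D)$.
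\end{proof}

\begin{theorem}\label{thm:envelope}
There is a connected thin set $H\supseteq V\setminus\bigcup\cD$ such that every component of $G-H$ is a region.
\end{theorem}

\begin{proof}
By Zorn's lemma, there is a maximal family $\cF$ of pairwise disjoint connected thin sets, none of which is a subset of a member of $\cD$. Its union is thin: a set in $\cF$ that meets $D\in\cD$ also meets $N(D)$, so at most $|N(D)|$ of them meet $D$, each in a finite set.

Let $H:=\down{\bigcup\cF}$, taken in any rooted spanning tree of $G$. Then $H$ is connected, and it is thin by Lemma~\ref{lem:down}. As $\cF$ is maximal,
\begin{equation}\label{eq:max}
\text{every connected thin set that avoids $H$ is a subset of some $D\in\cD$.}
\end{equation}
Applied to singletons, this gives $H\supseteq V\setminus\bigcup\cD$.

Now let $A$ be a component of $G-H$. Its neighbourhood $N(A)\subseteq H$ is thin. Take a rooted spanning tree of $G[A]$ and attach each vertex of $N(A)$ to it as a leaf, by an edge of $G$. In this tree, let $B:=\down{N(A)}\setminus N(A)$. Then $B$ is a connected subset of $A$, and it is thin by Lemma~\ref{lem:down}. So $B\subseteq D$ for some $D\in\cD$ by \eqref{eq:max}. Every vertex of $N(A)$ has a neighbour in $B$, and therefore
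\[
N(A)\subseteq (H\cap D)\cup N(D),
\]
which is a finite set.
\end{proof}

If $\cD$ consists of all regions avoiding a given set $U$, then $H$ is a connected envelope of $U$, so this also reproves the envelope theorem in \cite{Pitz}.

\section{Tree-decompositions displaying the topological ends}

The construction in this section follows \cite[\S4]{Pitz}. We begin with a single step of the recursion.

\begin{lemma}\label{lem:step}
Every region $C$ of a graph $G$ has a connected subset $H_C$ such that
\begin{enumerate}
\item $H_C$ contains every vertex of $C$ that has a neighbour outside $C$,
\item every component $C'$ of $G[C]-H_C$ is a region of $G$ with $N(C')\subseteq H_C$, and
\item every topological end that lives in $C$ lives in one of these components.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD$ consist of the regions $D$ of $G$ with $N[D]\subseteq C$. These are also regions of $G[C]$, so we may obtain $H_C$ by applying Theorem~\ref{thm:envelope} to $G[C]$ and $\cD$. A vertex with a neighbour outside $C$ lies in no member of $\cD$, which gives (i). By (i), each component of $G[C]-H_C$ has the same neighbourhood in $G$ as in $G[C]$, which gives (ii). By Lemma~\ref{lem:deeper}, a ray of a topological end living in $C$ has a tail in some $D\in\cD$. As $H_C\cap D$ is finite, it has a tail in $C\setminus H_C$, which gives (iii).
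\end{proof}

\begin{theorem}\label{thm:td}
The topological ends of any connected graph $G$ are displayed by a rooted tree-decomposition of finite adhesion whose parts are connected and whose separators are upwards disjoint.
\end{theorem}

\begin{proof}
We define a tree $T$ of regions level by level. Its root is $V$. For each node $C$ we choose $H_C$ as in Lemma~\ref{lem:step}, and let the children of $C$ be the components of $G[C]-H_C$. The part at $C$ is
\[
V_C:=H_C\cup N(C).
\]

Along a rooted ray $C_0C_1\dots$ of $T$, the sets $N(C_{n+1})\subseteq H_{C_n}\subseteq C_n\setminus C_{n+1}$ are pairwise disjoint. A path from $H_{C_0}$ to a vertex lying in all $C_n$ would meet each of them. Since paths are finite and $G$ is connected,
\begin{equation}\label{eq:empty}
\textstyle\bigcap_{n} C_n=\emptyset .
\end{equation}
Hence the nodes containing a given vertex $v$ form a finite path from the root, and its last node is the unique $C$ with $v\in H_C$. Thus the sets $H_C$ partition $V$.

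By (ii), a vertex of $H_C$ lies in $V_C$ and otherwise only in parts at children of $C$. Consider an edge $uv$ of $G$ with $u\in H_C$ and $v\in H_{C'}$, where the level of $C'$ is at least that of $C$. Either $C=C'$, or $u\notin C'$ and so $u\in N(C')$. In both cases $u,v\in V_{C'}$. So we have a tree-decomposition, and its parts are connected by (i). The edge of $T$ between $C$ and a child $C'$ has the finite separator $N(C')\subseteq H_C$. As the sets $H_C$ are disjoint, the separators are upwards disjoint.

The parts at a node $C$ and its descendants have union $N[C]$. Therefore an end of $G$ lives in the end of $T$ given by a rooted ray $C_0C_1\dots$ if and only if it lives in every $C_n$. By (iii), there is such a ray for each topological end.

Conversely, let $C_0C_1\dots$ be any rooted ray of $T$. As $G$ is connected, some edge leaves $C_{n+1}$, and by (i) and (ii) it joins $H_{C_{n+1}}$ to $H_{C_n}$. So $G$ has a ray that runs through the disjoint connected sets $H_{C_0},H_{C_1},\dots$ in turn, and its end $\eps$ lives in every $C_n$. By \eqref{eq:empty}, each finite set $X$ misses some $C_n$, and then all ends living in $C_n$ live in the same component of $G-X$. Hence no other end lives in every $C_n$. Finally, each vertex $v$ lies outside some $C_n$, and so outside $N[C_{n+1}]$. The finite set $N(C_{n+1})$ then shows that $v$ does not dominate $\eps$. Thus $\eps$ is topological.
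\end{proof}

For a disconnected graph, decompose each component and join one of the roots to all the others. The new separators are empty, so the theorem holds for such graphs too.

\begin{theorem}\label{thm:tree}
If $G$ is a connected graph, then some rooted spanning tree of $G$ is end-faithful for its topological ends.
\end{theorem}

\begin{proof}
Keep $T$ and the sets $H_C$ from the previous proof. Choose a spanning tree of each $G[H_C]$, and for each child $C'$ of $C$ an edge $e_{C'}$ between $H_C$ and $H_{C'}$. Together these form a spanning tree $F$ of $G$, which we root in $H_V$. For every node $C\neq V$, the only edge of $F$ leaving $C$ is $e_C$.

Let $\eps$ be a topological end. It is the only end that lives in all nodes of some rooted ray $C_0C_1\dots$ of $T$. So a rooted ray of $F$ belongs to $\eps$ if and only if it has a tail in every $C_n$, that is, if and only if it uses all of $e_{C_1},e_{C_2},\dots$. The tree $F$ has exactly one such rooted ray.
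\end{proof}

\begin{thebibliography}{99}

\bibitem{APS}
S.~Albrechtsen, M.~Pitz, and R.~Schaut.
\newblock Displaying prescribed sets of ends by linked tree-decompositions.
\newblock arXiv:2512.13457, 2025.

\bibitem{BK}
C.~B\"urger and J.~Kurkofka.
\newblock Duality theorems for stars and combs I: Arbitrary stars and combs.
\newblock {\em J. Graph Theory}, 99(4):525--554, 2022.

\bibitem{Carmesin}
J.~Carmesin.
\newblock All graphs have tree-decompositions displaying their topological ends.
\newblock {\em Combinatorica}, 39(3):545--596, 2019.

\bibitem{Diestel92}
R.~Diestel.
\newblock The end structure of a graph: recent results and open problems.
\newblock {\em Discrete Math.}, 100:313--327, 1992.

\bibitem{Book}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 5th edition.

\bibitem{DK}
R.~Diestel and D.~K\"uhn.
\newblock Graph-theoretical versus topological ends of graphs.
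\newblock {\em J. Combin. Theory Ser. B}, 87(1):197--206, 2003.

\bibitem{Halin}
R.~Halin.
\newblock \"Uber unendliche Wege in Graphen.
\newblock {\em Math. Ann.}, 157:125--137, 1964.

\bibitem{KKP}
M.~Koloschin, T.~Krill, and M.~Pitz.
\newblock End spaces and tree-decompositions.
\newblock {\em J. Combin. Theory Ser. B}, 161, 2023. arXiv:2205.09865.

\bibitem{KP}
J.~Kurkofka and M.~Pitz.
\newblock A representation theorem for end spaces of infinite graphs.
\newblock arXiv:2111.12670, revised version.

\bibitem{Pitz}
M.~Pitz.
\newblock Constructing tree-decompositions that display all topological ends.
\newblock {\em Combinatorica}, 42, 2022. arXiv:2112.01347.

\bibitem{ST}
P.~Seymour and R.~Thomas.
\newblock An end-faithful spanning tree counterexample.
\newblock {\em Proc. Amer. Math. Soc.}, 113(4):1163--1171, 1991.

\bibitem{Thomassen}
C.~Thomassen.
\newblock Infinite connected graphs with no end-preserving spanning trees.
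\newblock {\em J. Combin. Theory Ser. B}, 54(2):322--324, 1992.

\end{thebibliography}

\end{document}
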